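# Soliton resolution for optical pulses on a continuous-wave background in two-level media

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the long-distance behavior of a smooth, exponentially localized pulse injected on a continuous-wave (c.w.) beam into a two-level absorber with a symmetric, inhomogeneously broadened line. The radiation that escapes absorption has a front, which moves at the speed of the rational soliton. We prove that ahead of the front the field converges to a multi-soliton solution, with no restriction on the size of the pulse or on its discrete spectrum. Behind the front the same holds, with explicit shifts, on every ray that satisfies one spectral condition. The known exact solitons therefore describe general solutions, and they are asymptotically stable away from the front. The beam itself is linearly stable but nonlinearly unstable: arbitrarily small chirped inputs develop recurrent spikes of more than three times the background amplitude.

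## I. Introduction

A strong coherent pulse entering a two-level absorber breaks up into solitons, and the medium absorbs the remainder. This effect, self-induced transparency [1], was explained by applying the inverse scattering transform (IST) to the Maxwell-Bloch equations (MBEs) [2,3].

Less is known for pulses on a nonzero background (NZBG). Li, Biondini, Kovačič and Gabitov [4] constructed the $N$-soliton solutions. For a Lorentzian line they sorted the one-soliton solutions into oscillatory, traveling-wave, periodic and rational ones (types I–IV). The full IST followed in [5], where rogue-type solutions were found for a shifted line. That work also concluded that the background and the solitons are stable in an absorber, in the sense that radiation decays. The IST has since been extended to one-sided backgrounds [6] and coupled systems [7], and used to prove well-posedness [8]. The steepest-descent results known to us [9–11], however, concern the sharp-line limit and fields that vanish in the distant past.

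Our aim is to pass from exact solutions with NZBG to general ones. We consider

$$\rho_t=[X,\rho],\qquad q_z=-\int_{\mathbb R}P\,g(\lambda)\,d\lambda,\tag{1}$$

$$X=i\lambda\sigma_3+Q,\qquad Q=\begin{pmatrix}0&q\\-q^*&0\end{pmatrix},\qquad \rho=\begin{pmatrix}D&P\\P^*&-D\end{pmatrix}.$$

Here $q(t,z)$ is the field, $\rho(t,z,\lambda)$ the density matrix, $t$ the retarded time, $z\ge0$ the distance and $\lambda$ the detuning. The line shape $g$ is any even, continuous, positive and integrable function. As $t\to-\infty$ we impose the absorbing background of [4,5]:

$$q\to q_o>0,\qquad \rho\to\rho_o=iX_o/\gamma,\qquad \gamma=(\lambda^2+q_o^2)^{1/2}.\tag{2}$$

The subscript in $X_o$ and $Q_o$ means $q=q_o$. The root is cut along $i[-q_o,q_o]$, with $\gamma\sim\lambda$ at infinity. The input is any $C^2$ function such that, for some $\mu>0$,

$$|q-q_\pm|+|q_t|+|q_{tt}|\le Ce^{-\mu|t|}\qquad(z=0,\ \pm t\ge0),\tag{3}$$

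where $q_-=q_o$ and $q_+=q_oe^{i\vartheta}$.

Our main result is that such inputs resolve into solitons as $z\to\infty$, in the regions specified in section III. The proof uses the Deift-Zhou method [12]. We borrow from [13] the idea of enclosing the continuous spectrum in a region where an eigenfunction is analytic. Multi-solitons with ray-dependent norming constants were used for the nonlinear Schrödinger (NLS) equation in [14]. The local model is that of Its [15], with a complex exponent as in [16].

Section II sets up the scattering problem, and section III gives the soliton solutions and the asymptotic formulae. Section IV proves these formulae and applies them to stability. Section V discusses their scope. Technical steps are collected in the Appendix.

## II. IST for general input pulses

The problem (1)–(3) has a unique global solution with $q-q_o=O(e^{\mu t})$ (see Appendix). For nonreal $\lambda$ its Lax pair is

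$$\phi_t=X\phi,\qquad \phi_z=V\phi,\qquad V=\frac i2\int_{\mathbb R}\frac{\rho(t,z,s)g(s)}{s-\lambda}\,ds.\tag{4}$$

The map $\lambda\mapsto\gamma$ takes the cut upper half-plane onto the upper half $\gamma$-plane, and we label points by either variable. The two sides of the cut become the *window* $-q_o<\gamma<q_o$.

On the background, substituting $p=\gamma(s)$ and dropping odd terms gives $V_o=-(\Omega/\gamma)X_o$, where

$$\Omega(\gamma)=\frac12\int\frac{G(p)\,dp}{p-\gamma}=\frac\gamma2\int\frac{G(p)\,dp}{p^2-\gamma^2},\qquad G(p)=g\big(\sqrt{p^2-q_o^2}\big).\tag{5}$$

All $p$-integrals run over $|p|>q_o$. The background solution of (4) is $Ee^{i\theta\sigma_3}$, with

$$E=I+iq_o\sigma_1/\zeta,\qquad\zeta=\lambda+\gamma,\qquad\theta=\gamma t-\Omega z.$$

Its growth is governed by the *delay* $\tau$:

$$|e^{-2i\theta}|=e^{2\operatorname{Im}\gamma\,[t-\tau(\gamma)z]},\qquad \tau(\gamma)=\frac12\int\frac{G(p)\,dp}{|p-\gamma|^2}.\tag{6}$$

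On the closed upper half-plane, $\tau$ is lower semicontinuous by Fatou's lemma and strictly decreasing in $\operatorname{Im}\gamma$. It is infinite for real $|\gamma|\ge q_o$. On the window it equals $\Omega'$, is even and has positive second derivative. Its minimum over the real axis is therefore $\tau_o=\tau(0)$, and we call the ray $t=\tau_oz$ the *front*. For a Lorentzian, $2\Omega$ is the function $R$ of [4], and $1/\tau_o$ is the velocity of the rational soliton found there.

At $z=0$, let $F_\pm$ solve $F_t=XF-FX_o$, with $F_-\to I$ as $t\to-\infty$ and $F_+\to e^{i\vartheta\sigma_3/2}$ as $t\to\infty$. By (3), both are analytic in $\lambda$ in the *strip* $|\operatorname{Im}\gamma|<\mu/2$, which contains the real axis and the cut. The Jost solutions and the scattering matrix are

$$\phi_\pm=F_\pm Ee^{i\theta\sigma_3},\qquad\phi_+=\phi_-S,\qquad S=\begin{pmatrix}a&\tilde b\\b&\tilde a\end{pmatrix},\qquad\det S=1.\tag{7}$$

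We use the following standard facts [17]. The columns $\phi_{+,1}$, $\phi_{-,2}$ and the coefficient $a$ are analytic for $\operatorname{Im}\gamma>0$. As $\lambda\to\infty$ there, $a\to e^{i\vartheta/2}$ and $(\phi_{+,1}/a,\phi_{-,2})e^{-i\gamma t\sigma_3}\to I$. In addition, $b=O(\lambda^{-2})$ for $|\operatorname{Im}\gamma|\le\mu/4$ (see Appendix).

For $z>0$ we propagate $\phi_\pm$ by the second equation in (4), and define $F_\pm$ by (7). Then $S$ is independent of $z$, and $F_\pm$ are analytic at all nonreal points of the strip. The Appendix shows that $F_-$ is still the solution normalized at $t=-\infty$, so it is analytic in the whole strip. No decay of $q-q_+$ is assumed inside the medium.

Since $ESE^{-1}$ is analytic in the strip, the identity

$$2\gamma a=\operatorname{tr}\,[(\gamma I-iX_o)ESE^{-1}]$$

continues $\gamma a$ analytically through the continuous spectrum, and $\tilde a(\gamma)=a(-\gamma)$ on the window. Hence $a$ has finitely many zeros $\lambda_j$ with $\operatorname{Im}\gamma>0$. These are the eigenvalues, and their multiplicities $n_j$ are arbitrary.

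Near $\lambda_j$, complete $\phi_{-,2}$ to an analytic basis of solutions and expand $\phi_{+,1}$ in it. This gives a unique principal part $c_j(\lambda)$, of order $n_j$ and independent of $(t,z)$, such that

$$\phi_{+,1}/a-c_j\phi_{-,2}\quad\text{is analytic at }\lambda_j.\tag{8}$$

For a simple eigenvalue, $c_j=C_j/(\lambda-\lambda_j)$, where $C_j$ is the norming constant.

## III. Soliton solutions and long-distance behavior

Write

$$L[x]=\begin{pmatrix}1&0\\x&1\end{pmatrix},\qquad U[x]=\begin{pmatrix}1&x\\0&1\end{pmatrix},\qquad M^\sharp(\lambda)=[M(\lambda^*)^\dagger]^{-1}.$$

Given data $c=\{\lambda_j,c_j\}$, put $H_j=E\,L[-c_je^{-2i\theta}]$. There is a unique rational matrix $M^s(\lambda)$, equal to $I$ at infinity and with poles only at $\lambda_j$ and $\lambda_j^*$, such that

$$M^sH_j\ \text{is analytic at }\lambda_j,\qquad M^sH_j^\sharp\ \text{is analytic at }\lambda_j^*.\tag{9}$$

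It yields the soliton solution

$$q^s(t,z;c)=q_o-2i\lim_{\lambda\to\infty}\lambda M^s_{12}.\tag{10}$$

For simple eigenvalues, (9) are the usual residue conditions and (10) is the $N$-soliton solution of [4]. Moreover, $\det M^s=1$, $M^s=(M^s)^\sharp$, and

$$\|M^s(\lambda)^{\pm1}\|\le\prod_j\left|\frac{\lambda-\lambda_j^*}{\lambda-\lambda_j}\right|^{n_j}\qquad(\operatorname{Im}\lambda\ge0),\tag{11}$$

whatever the values of $t$, $z$ and $c_j$. These facts are proved in the Appendix.

Behind the front, radiation shifts the solitons. For $\xi>\tau_o$, let $\gamma_o\in(0,q_o)$ be the root of $\Omega'(\gamma_o)=\xi$, and set

$$A(\xi)=a(\gamma_o)\,a(-\gamma_o).$$

We call $\xi$ *regular* if $A\notin(-\infty,0]$. In that case the principal logarithm defines $\kappa=(\operatorname{Log}A)/(2\pi i)$, with $|\operatorname{Re}\kappa|<1/2$.

Let $\Sigma_2$ be a low arch in the upper half $\gamma$-plane that runs from $-\gamma_o$ to $\gamma_o$ below all eigenvalues. Choose $\log a$ continuously on it, with

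$$\log a(\gamma_o)+\log a(-\gamma_o)=2\pi i\kappa.$$

This is possible after replacing $\vartheta$ by $\vartheta+2\pi$ if necessary, which reverses the sign of $S$ and leaves $c$ unchanged. In the $\lambda$-plane, define

$$h_o(\lambda)=\frac1{2\pi i}\int_{\Sigma_2}\frac{\log a(s)\,ds}{\gamma(s)(s-\lambda)},\qquad h(\lambda)=h_o(\lambda)-h_o(\lambda^*)^*,\qquad\delta=e^{\gamma h}.\tag{12}$$

Then $\delta(\infty)=e^{i\omega}$ with $\omega$ real.

**Theorem.** *Under the assumptions of section I, the following hold as $z\to\infty$.*

*(i) For every $\xi_1<\tau_o$, uniformly in $t\le\xi_1z$,*

$$q(t,z)=q^s(t,z;c)+O(r(z)).\tag{13}$$

*(ii) Uniformly for $\xi=t/z$ in any compact set of regular values,*

$$q(t,z)=e^{2i\omega}q^s(t,z;\delta^2c)+O\big(r(z)+z^{-1/2+|\operatorname{Re}\kappa|}\big).\tag{14}$$

*Here $\delta^2c$ consists of the principal parts of $\delta^2c_j$, and $r(z)\to0$. For a Lorentzian line one can take $r(z)=z^{-1/2}$.*

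Because $A$ is analytic in $\xi$, the irregular values are isolated unless $A$ is real for all $\xi$. For real inputs with $q_+=q_o$ there are none. Indeed, $ESE^{-1}$ is then a real matrix on the cut, where the columns of $E$ are complex conjugates up to a factor. Hence $A=1+|b|^2$ and $\operatorname{Re}\kappa=0$.

## IV. Asymptotics and stability

### IV.A Ahead of the front

Let $d=(\tau_o-\xi_1)/2$. The set where $\tau>\xi_1+d$ is relatively open and contains the real $\gamma$-axis. It therefore contains a Lipschitz graph $\Sigma_1$ over that axis which passes below all eigenvalues and satisfies $0<\operatorname{Im}\gamma\le\mu/4$.

In the upper half-plane define

$$M=Ye^{-i\theta\sigma_3}E^{-1},\qquad Y=\begin{cases}(\phi_{+,1}/a,\ \phi_{-,2})&\text{above }\Sigma_1,\\ \phi_-&\text{below }\Sigma_1,\end{cases}\tag{15}$$

and extend it by $M=M^\sharp$. Between $\Sigma_1$ and its mirror image, $M=F_-$, so there is no jump on the real axis or on the cut. By (8), $M$ satisfies (9). On $\Sigma_1$,

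$$M_{\rm above}=M_{\rm below}\,E\,L[(b/a)e^{-2i\theta}]\,E^{-1}.\tag{16}$$

For fixed $(t,z)$, $M\to I$ uniformly as $\lambda\to\infty$. For $\operatorname{Im}\gamma\le\mu/4$ this follows from $F_-\to I$ and the analytic continuation of (16). For $\operatorname{Im}\gamma\ge\mu/4$ it follows from the case $z=0$, since $V$ and $\Omega$ tend to zero there.

The ratio $\mathcal E=M(M^s)^{-1}$ has no poles, by (9). It is bounded and tends to $I$. Writing its jump as $\mathcal E_+=\mathcal E_-(I+W)$, Cauchy's theorem gives

$$\mathcal E(\lambda)=I+\frac1{2\pi i}\int\frac{\mathcal E_-(s)W(s)}{s-\lambda}\,ds.\tag{17}$$

Since $W=O(s^{-2})$, the product $\lambda(M-I)$ converges as $\lambda\to i\infty$, locally uniformly in $t$. Integrating $M_t=XM-MX_o$ over an arbitrary $t$-interval and taking this limit gives

$$q=q_o-2i\lim\lambda M_{12},\qquad\text{so that}\qquad q-q^s=-2i\lim\lambda\mathcal E_{12}.$$

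The boundary Cauchy operators are bounded on $L^2$ of a finite union of Lipschitz curves [18]. If $\|W\|_\infty$ is small, (17) therefore gives $\|\mathcal E_--I\|_2\le C\|W\|_2$, and then

$$|\lim\lambda\mathcal E_{12}|\le\|W\|_1+C\|W\|_2^2\le C'\|W\|_1.\tag{18}$$

By (6), (11) and (16), for all $t\le\xi_1z$,

$$|W|\le C(1+|\gamma|^2)^{-1}e^{-2dz\operatorname{Im}\gamma}\qquad\text{on }\Sigma_1.\tag{19}$$

The mirror contour is covered by symmetry. The supremum of the right-hand side tends to zero, and so does its integral $r(z)$, by dominated convergence. This proves (13).

For $|x|\ge q_o$, (6) gives $\tau(x+iy)\ge(4y)^{-1}\min G$, with the minimum taken over $[|x|,|x|+y]$. For a Lorentzian, $\Sigma_1$ can thus have height proportional to $x^{-2}$ at large $|x|$. This gives $r=O(z^{-1/2})$.

### IV.B Behind the front

Now let $\Sigma_1$ consist of two wings, running from $\pm\gamma_o$ to $\pm\infty$ below the eigenvalues. By the properties of $\tau$, we can arrange that $\tau>\xi$ on the wings and $\tau<\xi$ on the arch $\Sigma_2$, with a fixed margin away from $\pm\gamma_o$. In the $\lambda$-plane, $\pm\gamma_o$ are a single point $\lambda_o$ of the cut, and $\Sigma_2$ is a loop around $iq_o$.

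Define $Y$ as in (15) above the contours and under the wings, and set $Y=\phi_+$ under the arch. Put

$$M=e^{-i\omega\sigma_3}\,Ye^{-i\theta\sigma_3}\delta^{\sigma_3}E^{-1},\qquad M=M^\sharp.\tag{20}$$

We have $E\delta^{\sigma_3}E^{-1}=e^{-ihX_o}$. Under the contours, therefore, $M=e^{-i\omega\sigma_3}F_\pm e^{-ihX_o}$, which is analytic on the real axis and on the cut away from $\lambda_o$. In particular, neither the branch point nor real zeros of $a$ require separate treatment.

Again $M\to I$. Expanding $e^{-ihX_o}$ at infinity gives

$$q=e^{2i\omega}(q_o-2i\lim\lambda M_{12}).$$

Conditions (9) hold with data $\delta^2c$, and we let $M^s$ be the corresponding soliton matrix.

By (12), $\delta_{\rm above}=a\,\delta_{\rm below}$ on the arch. With $\delta$ taken from above, the jump matrices are then

$$E\,L[(b/a)\delta^2e^{-2i\theta}]\,E^{-1}\ \text{ on }\Sigma_1,\qquad E\,U[-a\tilde b\,\delta^{-2}e^{2i\theta}]\,E^{-1}\ \text{ on }\Sigma_2.$$

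Outside small fixed disks about $\lambda_o$ and $\lambda_o^*$, set $\mathcal E=M(M^s)^{-1}$. There $W$ satisfies (19) on the wings and is exponentially small on the arch. The Appendix defines a bounded $\mathcal E$ inside the disks, such that on their boundaries and within them

$$\|W\|_1+\|W\|_\infty/\log z=O\big(z^{-1/2+|\operatorname{Re}\kappa|}\big).\tag{21}$$

Estimate (18) now gives (14). Near any regular value, the contours can be chosen to vary continuously with $\xi$, and all constants stay bounded. Uniformity follows by compactness. ∎

### IV.C Stability of the solitons

The proof needs only that $a\ne0$ on the contours and that $c$ contains the eigenvalues above them. Eigenvalues below the contours can be omitted.

Take a reflectionless input with $N$ simple eigenvalues, that is, any combination of type I and type II solitons. Fix $\xi_1<\tau_o$, a compact set $J\subset(\tau_o,\infty)$, and the corresponding contours. Since $a(\gamma)a(-\gamma)=1$, we have $\kappa=0$, and $\log a$ is odd on the window. Thus $(\log a)/\gamma$ is analytic in $\lambda$ inside $\Sigma_2$, and $\delta=1$ above the contours.

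Now add a perturbation $v$ with $\sup e^{\mu|t|}(|v|+|v'|+|v''|)$ small. By the Volterra equations for the Jost solutions, $a$ changes by a uniformly small amount on and above the contours. Every $\xi\in J$ therefore stays regular, and by Rouché's theorem exactly $N$ eigenvalues remain above the contours.

Hence (13) and (14) hold with an $N$-soliton on the right-hand side. Its eigenvalues and norming constants tend to the unperturbed ones, and $e^{2i\omega}\to1$, as $v\to0$. *In this sense all these solitons are asymptotically stable away from the front.*

### IV.D Instability of the background

The beam is linearly stable. Put $q=q_o+u$, and let $P_1$ be the first-order change in $P$. Eliminating $D$ from the linearized equations gives

$$(\partial_t^2+4\gamma^2)P_1=2(\lambda/\gamma)u_t-4\gamma u_{\rm im}+4i(\lambda^2/\gamma)u_{\rm re},$$

where the subscripts denote real and imaginary parts. The last two terms are odd in $\lambda$ and do not contribute to (1). The modes are therefore $u=e^{-2i\theta}$. Since $\operatorname{Im}\Omega\ge0$, the linearized flow never increases $\int|u|^2dt$.

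For real fields the same holds without linearizing. Real inputs stay real, by uniqueness and the evenness of $g$. For $\lambda\neq0$, (1) then gives

$$2(q-q_o)P_{\rm re}=\partial_t\big[(\gamma+\lambda D-q_oP_{\rm im})/\lambda\big].$$

The bracket vanishes at $t=-\infty$. It is nonnegative, because $D^2+|P|^2=1$ and $\gamma/\lambda>0$. Integrating in $t$ and then against $g$ shows that $\int_{-\infty}^T(q-q_o)^2dt$ is nonincreasing in $z$, for every $T$.

Chirped inputs behave differently. Let $q(t,0)=q_o+\varepsilon v(t)$, where $v\in C^2$ has compact support and

$$I_1=\int v_{\rm re}\,dt>0,\qquad I_2=\iint\operatorname{sign}(t-s)\,v_{\rm re}(t)\,v_{\rm im}(s)\,dt\,ds\ne0.$$

*For every sufficiently small $\varepsilon>0$ there are equally spaced points $(t_n,z_n)$, with $z_n\to\infty$, such that*

$$\lim_{n\to\infty}|q(t_n,z_n)|>3q_o.\tag{22}$$

To prove this, we use the fact, established in the Appendix, that there is exactly one eigenvalue. It is simple, and

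$$\lambda_1=iq_o\cosh\beta,\quad\gamma_1=iq_o\sinh\beta,\quad\beta_{\rm re}=\varepsilon I_1+O(\varepsilon^2),\quad\beta_{\rm im}=\varepsilon^2I_2+O(\varepsilon^3).\tag{23}$$

Hence $\operatorname{Im}\lambda_1>q_o$ and $\operatorname{Re}\gamma_1\ne0$. Also $\Omega=\tau_o\gamma+\tau_2\gamma^3+\cdots$, with $\tau_2=\frac12\int Gp^{-4}dp>0$. Therefore

$$\tau(\gamma_1)=\tau_o-\tau_2q_o^2I_1^2\varepsilon^2+O(\varepsilon^3)<\tau_o,$$

and the soliton outruns the front.

The one-soliton solution can be written as (see Appendix)

$$q^s=\frac{\zeta_1^*}{\zeta_1}\Big(q_o-4\operatorname{Im}\lambda_1\,\frac{f_1f_2^*}{|f|^2}\Big),\qquad f=E(\lambda_1)\begin{pmatrix}1\\Ke^{-2i\theta(\lambda_1)}\end{pmatrix},\tag{24}$$

with a constant $K\ne0$. Wherever $Ke^{-2i\theta(\lambda_1)}=-1$, we have $f_2=-f_1$ and $|q^s|=q_o+2\operatorname{Im}\lambda_1>3q_o$. By (5),

$$\operatorname{Im}\frac{\Omega(\gamma_1)}{\gamma_1}=\operatorname{Re}\gamma_1\operatorname{Im}\gamma_1\int\frac{G\,dp}{|p^2-\gamma_1^2|^2}\ne0,$$

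so the real-linear map $(t,z)\mapsto\theta(\lambda_1)$ is invertible. The peaks therefore exist, and they recur along a line $t=\tau(\gamma_1)z+\text{const}$ each time $\theta(\lambda_1)$ changes by $\pi$. Formula (13), with $\tau(\gamma_1)<\xi_1<\tau_o$, now gives (22).

The distance between spikes, and its behavior as $\varepsilon\to0$, is

$$z_{n+1}-z_n=\frac{\pi}{|\operatorname{Re}\gamma_1|\,|\gamma_1|^2\int G\,|p^2-\gamma_1^2|^{-2}dp}\sim\frac{\pi}{2\tau_2q_o^3I_1^2|I_2|}\,\varepsilon^{-4}.\tag{25}$$

## V. Discussion

The solitons of [4] need no specially prepared input. Together with their multiple-pole versions, they give the leading behavior of every input (3) in the regions covered by the theorem. For the focusing NLS equation with NZBG, in contrast, localized perturbations generically fill a wedge with oscillations of order one [19].

The decay of radiation discussed in [5] does not make the beam stable in the Lyapunov sense. The instability (22) is carried by an eigenvalue that emerges from the branch point, and linearization does not detect it. Rogue waves are usually associated with baseband modulational instability [20]. The spikes found here belong to a breather rather than to a rational solution, and they exceed the Peregrine height although no linear mode grows.

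We have not treated the front itself, the irregular rays, or the region $t/z\to\infty$. Nor do our results cover asymmetric lines, or the stability of the periodic and rational solutions, which do not satisfy (3).

## Appendix

### Existence and propagation of the Jost solutions

Let $\mathcal B$ be the space of continuous functions with finite norm $\|u\|=\sup e^{-\mu t}|u|$. For $q=q_o+u$ with $u\in\mathcal B$, iteration solves

$$F(t)=I+\int_{-\infty}^te^{(t-s)X_o}(Q-Q_o)(s)\,F(s)\,e^{(s-t)X_o}ds.\tag{A.1}$$

The solution is analytic in the strip, satisfies $F=F^\sharp$, and equals $I+O(e^{\mu t})$ as $t\to-\infty$. By the Riemann-Lebesgue lemma, $F\to I$ as $\lambda\to\infty$ with $|\operatorname{Im}\gamma|\le\mu/4$.

The Bloch equation with condition (2) has the unique solution $\rho=F\rho_oF^{-1}$. Its flow is unitary, so two fields $u,u'$ give

$$\|\rho-\rho'\|\le2\int_{-\infty}^t|u-u'|\,ds\le(2/\mu)e^{\mu t}\|u-u'\|$$

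for all real $\lambda$. The background polarization integrates to zero against $g$. Hence (1) is an ODE in $\mathcal B$ with a globally Lipschitz right-hand side, and it has a unique global solution.

For this solution put $\phi=FEe^{i\theta\sigma_3}$. By the compatibility of (4), $\phi^{-1}(\phi_z-V\phi)$ is independent of $t$. As $t\to-\infty$, the quantities $F-I$, $F_z$ and $V-V_o$ are $O(e^{\mu t})$. The matrix $\phi^{-1}(\phi_z-V\phi)$ is then $O(e^{(\mu-2|\operatorname{Im}\gamma|)t})$, so it vanishes. Thus $F=F_-$ for all $z$.

To estimate $b$, take $z=0$ and substitute $\phi=\tilde E\chi$, with $\tilde E=I+i\sigma_3Q/\zeta$. Then

$$\chi_t=(i\gamma\sigma_3+\Xi)\chi,\qquad\Xi=(i/\zeta)\tilde E^{-1}\sigma_3\big[(|q|^2-q_o^2)I-Q_t\big].$$

Both $\Xi$ and $\Xi_t$ are $O(|\lambda|^{-1}e^{-\mu|t|})$. For $|\operatorname{Im}\gamma|\le\mu/4$, the Neumann series gives

$$b=-e^{i\vartheta/2}\int e^{2i\gamma t}\,\Xi_{21}\,dt+O(\lambda^{-2}).$$

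One integration by parts yields $b=O(\lambda^{-2})$.

### Soliton solution formulae

For each row $m$ of $M^s$, (9) is a square linear system. At $\lambda_j$, the second entry of $mE$ is analytic, and the principal part of the first entry supplies $n_j$ unknowns and $n_j$ equations. The count at $\lambda_j^*$ is the same.

If $m$ solves the homogeneous system, then $m(\lambda)m(\lambda^*)^\dagger$ has no poles and vanishes at infinity. So $m=0$ on the real axis, and hence everywhere. This proves existence and uniqueness.

Liouville's theorem likewise gives $\det M^s=1$ and $M^s=(M^s)^\sharp$. In particular $M^s$ is unitary on the real axis. Multiplying it by the Blaschke product that cancels its poles in the upper half-plane, and applying the maximum principle, gives (11).

Put $\phi=M^sEe^{i\theta\sigma_3}$ and $\rho=M^s\rho_o(M^s)^{-1}$, and take $q$ from (10). The differences $\phi_t\phi^{-1}-X$ and $\phi_z\phi^{-1}-V$ are rational in $\lambda$ and vanish at infinity. They have no poles, because the $c_j$ do not depend on $(t,z)$. Hence (4) and (1) hold. Condition (2) holds because $M^s\to I$ as $t\to-\infty$.

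For one simple eigenvalue we use the classical Darboux factor

$$B_f=e^{-i\alpha\sigma_3}\Big(I-\frac{2i\operatorname{Im}\lambda_1}{\lambda-\lambda_1^*}\frac{ff^\dagger}{|f|^2}\Big),\qquad\alpha=\arg\zeta_1.$$

If $f_o$ is the first column of $E(\lambda_1)$, direct computation gives

$$(\lambda-\lambda_1^*)B_{f_o}=\big[\lambda\cos\alpha-\tfrac12(|\zeta_1|-q_o^2/|\zeta_1|)\big]I-X_o\sin\alpha.$$

Thus $B_{f_o}E=E\operatorname{diag}(d_1,d_2)$, where $d_1$ has a simple zero at $\lambda_1$ and $d_2(\lambda_1)\ne0$. Take $f$ as in (24). Since $B_f(\lambda_1)f=0$, the matrix $M^s=B_fB_{f_o}^{-1}$ satisfies (9) with $C_1=-Kd_2(\lambda_1)/d_1'(\lambda_1)$. Formula (10) then gives (24).

### Local analysis at the stationary point

In a small disk about $\lambda_o$, continue $\gamma$, $E$, $\theta$, $\phi_\pm$ and $S$ analytically from the side $\operatorname{Re}\lambda>0$. Use the continued $\gamma$ in $\delta=e^{\gamma h}$ as well. On the other side this reverses the sign of $\gamma$ and interchanges the eigenspaces of $X_o$.

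Since $\Omega''(\gamma_o)>0$, the equation $\theta-\theta(\gamma_o)=-zw^2/4$ defines a conformal coordinate $w$, with $dw/d\gamma>0$ at $\gamma_o$. Let the contours follow the rays $\arg w=\pm\pi/4,\pm3\pi/4$. Then (20) holds with $Y=\phi_-T$, where

$$T=I,\quad L[b/a],\quad S,\quad U[\tilde b/\tilde a]$$

in the sectors bisected by $\arg w=0,\ \pi/2,\ \pi,\ -\pi/2$, respectively. Let $T_o$ be $T$ with its entries frozen at $\lambda_o$.

Subtracting the endpoint values of the density in (12) gives

$$\delta=\delta_o\,\ell(w)\,\eta,\qquad\delta_o\ne0,\qquad\eta=1+O(|w\log w|).\tag{A.2}$$

Here $\delta_o$ is a constant, $\ell=w^\kappa$ for $|\arg w|<3\pi/4$, and $\ell=w^\kappa/a(\gamma_o)$ for $3\pi/4<\arg w<5\pi/4$.

Let $s_1=b/a$ and $s_2=\tilde b/\tilde a$ at $\lambda_o$, so that $s_1s_2=1-e^{-2\pi i\kappa}$. Put $k=z^{1/2}w$, $x=e^{i\pi/4}k$ and $\beta_\pm=e^{i\pi\kappa/2}\Gamma(1\pm\kappa)/\sqrt{2\pi}$. In terms of the parabolic cylinder functions $D_n$, define

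$$\Phi=(\Phi_1,\Phi_2)=e^{i\pi\kappa/4}\begin{pmatrix}D_{-\kappa}(x)&-s_2\beta_-D_{\kappa-1}(-ix)\\-s_1\beta_+D_{-\kappa-1}(x)&D_\kappa(-ix)\end{pmatrix}.$$

We need two classical facts [21]. First, $D_n(x)=x^ne^{-x^2/4}[1+O(x^{-2})]$ in closed subsectors of $|\arg x|<3\pi/4$. Second,

$$D_n(x)=e^{\pm i\pi n}D_n(-x)+\frac{\sqrt{2\pi}}{\Gamma(-n)}e^{\pm i\pi(n+1)/2}D_{-n-1}(\mp ix).$$

The second fact and the reflection formula for $\Gamma$ give

$$\Phi_1+s_1\Phi_2=e^{-3i\pi\kappa/4}\big(D_{-\kappa}(-x),\ s_1\beta_+D_{-\kappa-1}(-x)\big)^T,$$

$$\Phi_2+s_2\Phi_1=e^{-3i\pi\kappa/4}\big(s_2\beta_-D_{\kappa-1}(ix),\ D_\kappa(ix)\big)^T.$$

The first fact then shows that, in all four sectors,

$$\Psi(k):=\Phi\,T_o\,e^{ik^2\sigma_3/4}\ell(k)^{\sigma_3}=I+O(1/k).\tag{A.3}$$

In the sector where $T=S$, this uses $a\tilde a=e^{2\pi i\kappa}$ at $\lambda_o$. Liouville's theorem gives $\det\Phi=1$.

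Set $\Delta=(\delta_oz^{-\kappa/2}e^{-i\theta(\gamma_o)})^{\sigma_3}$. Since $\theta(\gamma_o)$ is real, $\|\Delta\|\,\|\Delta^{-1}\|\le Cz^{|\operatorname{Re}\kappa|}$. In the disk define

$$\mathcal E=M\big(M^sE\Delta^{-1}\Psi\Delta E^{-1}\big)^{-1}=e^{-i\omega\sigma_3}\phi_-\,T\eta^{\sigma_3}T_o^{-1}\,\Phi^{-1}\Delta\,(M^sE)^{-1},\tag{A.4}$$

and use $\mathcal E=\mathcal E^\sharp$ in the mirror disk. The second expression shows that $\mathcal E$ is bounded at $\lambda_o$. On the boundary of the disk, (11) and (A.3) give $W=O(z^{-1/2+|\operatorname{Re}\kappa|})$.

On each ray, the jumps of $T\delta^{\sigma_3}$ and $T_o\ell^{\sigma_3}$ are triangular with unit diagonal. They leave the same column unchanged: the second for $\arg w=\pi/4,5\pi/4$, and the first otherwise. By (A.3), the corresponding column $y$ of $\Phi T_o$ is $O(e^{-|k|^2/8})$ on that ray. From (A.2) and (A.4),

$$W=O(|w\log w|)\;M^sE\Delta^{-1}\,y\,(-y_2,\ y_1)\,\Delta\,(M^sE)^{-1},$$

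where the first factor is a scalar. Hence

$$|W|\le Cz^{|\operatorname{Re}\kappa|}\,|w\log w|\,e^{-z|w|^2/4}$$

on the rays. Together with the boundary estimate, this proves (21).

### The eigenvalue created by a small input

As $\varepsilon\to0$, $a\to1$ uniformly in the closed upper half $\gamma$-plane outside any neighborhood of $\gamma=0$. It therefore suffices to examine $\lambda=iq_o\cosh\beta$ with $\beta$ small.

Let $v$ vanish outside $[t_-,t_+]$, and let $e^\psi$ be the ratio of the second entry of $\phi_{-,2}$ to the first. The scattering problem becomes

$$\psi_t=2q_o(\cosh\beta-\cosh\psi)-2\varepsilon(v_{\rm re}\cosh\psi+iv_{\rm im}\sinh\psi),\qquad\psi(t_-)=\beta.\tag{A.5}$$

For $\phi_{+,1}$ the same ratio equals $e^{-\beta}$ at $t_+$. Hence $\gamma a$ is a nonvanishing multiple of the analytic function

$$\psi(t_+)+\beta=2\beta-2\varepsilon I_1+O(|\beta|^2+\varepsilon^2).$$

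By the implicit function theorem, this function has a unique small zero $\beta=\varepsilon I_1+O(\varepsilon^2)$, which is simple. It is an eigenvalue because $I_1>0$.

At this zero, $\psi=\varepsilon\psi_1+O(\varepsilon^2)$, where

$$\psi_1(t)=\int\operatorname{sign}(s-t)\,v_{\rm re}(s)\,ds$$

is real. Integrating (A.5) and taking imaginary parts gives

$$\beta_{\rm im}=\varepsilon^2\int v_{\rm im}\psi_1\,dt+O(\varepsilon^3)=\varepsilon^2I_2+O(\varepsilon^3),$$

which completes the proof of (23).
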